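\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An extremal types theorem for angular-radial models\\ of multivariate extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Univariate threshold models are justified by a theorem stating that only one parametric family of limits is possible. The known families of multivariate limits are infinite-dimensional, so angular-radial models have rested on an assumed form for the tail. We prove that this form is forced in almost every direction. Let $X$ be any random vector in $\R^d$, and rescale it in a window of shrinking angular width that follows a ray into the tail. For all directions outside a countable union of Lipschitz hypersurfaces, and so for all but countably many directions when $d=2$, every limit under isotropic scaling is a generalised Pareto density evaluated at a single linear form. No density, smoothness, regular variation or choice of margins is assumed, and the scale functions at different angles may be unrelated. Choosing the radial scale and the angular bandwidth separately adds a finite-dimensional family of product limits, which includes heavy tails with angle-dependent shape. The exceptional directions are stratified by rectifiable sets, and the dimension bounds are attained on Laplace margins. We deduce that the ray independence assumed by Wadsworth and Tawn holds automatically outside such a set, and that for densities which decrease outwards, local convergence implies the existence of a limit set.
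\end{abstract}

\section{Introduction}
\subsection{Motivation}
This work addresses the following question: which laws can describe a random vector far out along a ray? The question arises whenever extremes matter in many directions at once. For example, different offshore structures respond to different combinations of wave height and period, so a model for the sea state has to extrapolate outwards at every angle. Mackay and Jonathan (2023) proposed the semi-parametric angular-radial (SPAR) model for this purpose. It combines an angular density with a generalised Pareto (GP) tail for the radius at each angle. Related models have been developed by Papastathopoulos et al.\ (2023) and Wadsworth and Campbell (2024).

In one dimension, the GP distribution is justified by the theorem of Balkema and de Haan (1974) and Pickands (1975): if rescaled exceedances have a continuous limit law, that law is GP. The SPAR model applies this theorem to the conditional distribution on each ray. However, a single ray usually carries no data. Inference pools exceedances over a window of angles, and treats the radial law and the angular density as varying simply across that window. The univariate theorem does not say whether this is legitimate.

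Existing multivariate theory suggests that it need not be. The limits for sample maxima are indexed by an arbitrary spectral measure (de Haan and Resnick, 1977). Under asymptotic independence they involve a ray dependence function (Ledford and Tawn, 1997; Ramos and Ledford, 2009), and the conditional model of Heffernan and Tawn (2004) involves an arbitrary residual distribution. Parametric limits along rays have been obtained under regularity assumptions. Wadsworth and Tawn (2013) derived independent exponential limits on exponential margins, assuming a differentiable angular dependence function and a smoothness condition on the slowly-varying remainder. Siburg (2026) obtained this form on the diagonal from differentiability and log-concavity. Balkema and Embrechts (2007) studied parametric limits for a different conditioning event, the exceedance of a half-space.

We show that infinite-dimensional limits are confined to a very small set of directions. In all other directions, and for every distribution, convergence alone forces a finite-dimensional GP form.

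The idea that unique limits must be symmetric comes from geometric measure theory. Mattila (2005) showed that unique tangent measures are flat almost everywhere. Del Nin (2021) and De Masi (2025) proved rectifiability of the points at which a unique blow-up lacks translation symmetries. We borrow from them the strategy of splitting the exceptional set into countably many pieces and verifying a cone condition on each. Their blow-ups are taken about a fixed point, at scales common to all points, and are homogeneous. Here the centre moves into the tail, each ray has its own unknown normalisation, and the limits are not homogeneous. We deal with this by following two neighbouring rays until their normalisations first separate, and then classifying the Lie algebra of symmetries that results.

\subsection{Local limits and the main result}
Let $X$ be a random vector in $\R^d$, $d\geq2$, and put $m=d-1$, $R=\|X\|_1$ and $W=X/R$. The $L^1$ unit sphere $\mathcal U_1$ consists of $2^d$ flat faces. We identify the interior of each face isometrically with an open subset of $\R^m$, and regard $z\in\R^m$ also as a vector in $\R^d$ parallel to that face. The boundaries of the faces will always be counted among the exceptional directions.

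Fix a direction $w$, and discard outcomes for which $W$ lies in another face. For a threshold $u$, a radial scale $\sigma(u)$ and an angular bandwidth $\delta(u)$, define
\[
Y_u=\left(\frac{R-u}{\sigma(u)},\ \frac{W-w}{\delta(u)}\right).
\]
We observe $Y_u$ in the window $U=(0,\infty)\times B$, where $B$ is the open unit ball in $\R^m$. Points of $U$ are written $y=(s,z)$.

\begin{definition}[Local limit]
A probability measure $\nu$ on $U$ is a \emph{local limit} at $w$ if there are $u_0<u^*\leq\infty$, continuous functions $\sigma,\delta:[u_0,u^*)\to(0,\infty)$ and constants $c(u)>0$ such that, as $u\uparrow u^*$,
\[
\delta(u)\to0\qquad\text{and}\qquad Q_u:=c(u)\Pr(Y_u\in\cdot\,)\to\nu\quad\text{vaguely on }U.
\]
The limit is \emph{isotropic} if $\delta(u)=\sigma(u)/u$ and, when $u^*<\infty$, $\sigma(u)=O(u^*-u)$.
\end{definition}

Weak convergence of the law of $Y_u$, given $Y_u\in U$, is a special case. In the isotropic case $X=uw+\sigma(u)(sw+z)+o(\sigma(u))$ when $Y_u=(s,z)$, so we are rescaling $X-uw$ by a single factor. All the ingredients of the definition may depend on $w$ in an arbitrary way, not necessarily measurably.

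Let $h_\xi(t)=(1+\xi t)^{-1-1/\xi}$ where $1+\xi t>0$, and $h_\xi(t)=0$ elsewhere, with $h_0(t)=e^{-t}$. This is the GP density, extended to negative arguments. It is convenient to let $h_{-\infty}$ denote the unit mass at $t=1$, which describes an atom at the end point. A \emph{$k$-dimensional Lipschitz graph} is a set $\{x+\psi(x):x\in L\}$, where $L$ is a $k$-dimensional subspace and $\psi:L\to L^\perp$ is Lipschitz. For $k=0$ it is a point.

\begin{theorem}[Extremal types along rays]\label{thm:main}
For every random vector $X$ in $\R^d$ there is a set $N\subset\mathcal U_1$, contained in countably many Lipschitz graphs of dimension $d-2$, such that at every $w\notin N$ each isotropic local limit has the form
\begin{equation}\label{eq:type}
\nu(ds,dz)=C\,h_\xi\big(a(s+\ip bz)\big)\,ds\,dz
\end{equation}
for some $C,a>0$, $b\in\R^m$ and $\xi\in[-\infty,0]$. If $u^*=\infty$ then $\xi=0$.
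\end{theorem}

In particular, $N$ has surface measure zero, and is countable when $d=2$. The measure \eqref{eq:type} is a local SPAR model. Above a threshold $s+\ip bz=\text{constant}$ that lies inside the window, the angle is uniform, and the radial excess is GP and independent of the angle. Heavy tails require a radial scale of order $u$, and are covered by Theorem \ref{thm:general}.

\subsection{Outline of the paper}
Section \ref{sec:strata} introduces the symmetries of a local limit, and bounds the set of directions where there are few of them. Section \ref{sec:types} classifies the limits when the radial scale and the bandwidth are unrelated. Section \ref{sec:other} gives consequences for joint exceedances on exponential margins and for limit sets, and Section \ref{sec:disc} contains a discussion. All proofs are in Appendix \ref{app}.

\section{Exceptional directions}\label{sec:strata}
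\subsection{Symmetries of a local limit}
Two normalisations differ by an affine map. For $\theta=(v_0,v,\alpha,\gamma)\in\R\times\R^m\times\R\times\R$, write
\[
A_\theta(s,z)=(v_0+e^\alpha s,\ v+e^\gamma z),\qquad
Z_\theta=(v_0+\alpha s)\,\partial_s+(v+\gamma z)\cdot\nabla_z .
\]
The next definition has two versions. When we consider general local limits, every $\theta$ is \emph{admissible}. When we consider isotropic limits, only those with $\alpha=\gamma$ are admissible.

\begin{definition}[Symmetry and rank]
For admissible $\theta$, the field $Z_\theta$ is a \emph{symmetry} of $\nu$ if, for some $\lambda\in\R$,
\begin{equation}\label{eq:sym}
Z_\theta\,\nu=-\lambda\nu\quad\text{in the sense of distributions on }U.
\end{equation}
The limit $\nu$ is \emph{self-similar} if it has a non-zero symmetry with $v_0=0$ and $v=0$. Its \emph{rank} is the dimension of the subspace
\[
V(\nu)=\{v\in\R^m: Z_{(0,v,\alpha,\gamma)}\text{ is a symmetry for some }\alpha,\gamma\}.
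\]
\end{definition}

A self-similar limit does not determine its own scale functions. Excluding such limits is the analogue of the non-degeneracy condition in the convergence of types theorem. For isotropic limits no exclusion is needed, as the next lemma shows.

\begin{lemma}[Radial symmetry]\label{lem:radial}
\begin{enumerate}[(i)]
\item An isotropic local limit is never self-similar. It has a symmetry $Z_{(1,0,\alpha,\alpha)}$ with $\alpha\leq0$, and $\alpha=0$ if $u^*=\infty$.
\item A general local limit that is not self-similar has a symmetry $Z_{(1,0,\alpha,\gamma)}$ with $\gamma\leq0$.
\end{enumerate}
\end{lemma}

\subsection{Stratification}
The radial symmetry is the univariate threshold stability property, and involves only one ray. Angular symmetries arise from comparing different rays.

\begin{theorem}[Stratification]\label{thm:strata}
Let $0\leq k\leq d-2$. In both the isotropic and the general version, the directions that admit a local limit which is not self-similar and has rank at most $k$ are contained in countably many $k$-dimensional Lipschitz graphs.
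\end{theorem}

For isotropic limits with $u^*=\infty$ the rank has a simple meaning. By Lemma \ref{lem:radial}, $\partial_s\nu=-a\nu$, and $a>0$ because $\nu$ is finite. If $Z_\theta$ is a symmetry, then the commutator $[\partial_s,Z_\theta]=\alpha\partial_s$ annihilates $\nu$, so $\alpha=0$. Hence all symmetries are translations. Splitting $z=z'+z''$ along $V(\nu)$ and its orthogonal complement, we have on $U$
\[
\nu(ds,dz)=e^{-a(s+\ip b{z'})}\,ds\,dz'\,\pi(dz'')
\]
for some $b$ and some measure $\pi$. So a non-parametric component in $j$ angular variables can only occur on a set of directions of codimension at least $j$.

\begin{example}[Sharpness on Laplace margins]\label{ex:sharp}
Let $k\leq d-2$, and let $S_1,S_2,\dots$ be disjoint compact $k$-dimensional $C^1$ submanifolds of the open positive face. Put $\phi(t)=\max(1-2t,0)$ and $p(uw)=\sum_i2^{-i}\phi(u\dist(w,S_i))$. Define
\[
f(x)=2^{-d}e^{-\|x\|_1}\big[1+\operatorname{sgn}(x_1\cdots x_d)\,p(|x_1|,\dots,|x_d|)\big].
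\]
The perturbation is odd in each coordinate, so $f$ is a density with standard Laplace margins. Take $\sigma=1$ and $\delta=1/u$. If $w\in S_i$ and $T$ is the tangent space of $S_i$ at $w$, dominated convergence gives a local limit with density proportional to
\[
e^{-s}\big[1+2^{-i}\phi(\dist(z,T))\big].
\]
Here $V(\nu)=T$, so the rank is $k$. At other points of the open face the limit is proportional to $e^{-s}$. Thus every dimension in Theorem \ref{thm:strata} is attained, and in the plane any countable subset of the face can be exceptional. Since $\phi$ can be replaced by any compactly supported continuous function with values in $[0,1]$, the exceptional limits form an infinite-dimensional family.\hfill$\blacksquare$
\end{example}

\section{Effects of the choice of normalisation}\label{sec:types}
The SPAR model allows the shape parameter to vary with angle. In that case the density can change much faster across rays than along them, and the bandwidth has to be chosen separately from the radial scale. In the next statement, a \emph{power of} $t=1+\ip cz$ means either a measure $(C_+t_+^{-p}+C_-t_-^{-p})\,dz$, where $t_+$ and $t_-$ are the positive and negative parts of $t$, or surface measure on $\{t=0\}$.

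\begin{theorem}[Extremal types for general normalisations]\label{thm:general}
For every random vector $X$ in $\R^d$, outside countably many Lipschitz graphs of dimension $d-2$, each local limit that is not self-similar has one of two forms.
\begin{enumerate}[(I)]
\item $\nu(ds,dz)=C\,h_\xi(as)\,ds\,\pi(dz)$, with $a>0$ and $\xi\in[-\infty,\infty)$, where $\pi(dz)$ is either $e^{-\ip bz}dz$ or a power of $1+\ip cz$.
\item $\nu$ has the form \eqref{eq:type}, with $\xi\in[-\infty,0)$.
\end{enumerate}
\end{theorem}

The proofs of Theorems \ref{thm:main}, \ref{thm:strata} and \ref{thm:general} use only the fact that $(R,W)$ is a random element of $(0,\infty)\times\R^m$. They therefore hold for any margins, any polar origin and any gauge function, and also when $W$ is a covariate in a non-stationary peaks-over-threshold model. These choices can affect whether a limit exists and which directions are exceptional, but they do not enlarge the list of types.

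\begin{example}[Light, heavy and bounded tails]
Each of the following limits is obtained by substitution.
\begin{enumerate}[(a)]
\item Let $X$ have density proportional to $\exp(-\mathcal R(x))$, where $\mathcal R$ is a Lipschitz gauge function. With $\sigma=1$ and $\delta=1/u$, the limit is proportional to $\exp(-\ip{\nabla\mathcal R(w)}{sw+z})$ wherever $\mathcal R$ is differentiable.
\item Let $(R,W)$ have density proportional to $r^{-1-1/\xi(w)}$ for $r\geq1$, with $\xi$ smooth and positive. With $\sigma=u$ and $\delta=1/\log u$, the limit is proportional to $(1+s)^{-1-1/\xi(w)}\exp(-\ip{\nabla(1/\xi)(w)}z)$, which is of type (I).
\item Let $(R,W)$ have density proportional to $(r_F(w)-r)_+^p$, with $p>-1$ and $r_F$ smooth and positive. With $\sigma=r_F(w)-u$ and $\delta=\sigma/u$, the limit is proportional to $(1-s+\ip{\nabla\log r_F(w)}z)_+^p$, which is of type (II).\hfill$\blacksquare$
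\end{enumerate}
\end{example}

\section{Relations to other representations}\label{sec:other}
\subsection{Joint exceedances on exponential margins}
Let $X$ have standard exponential margins and joint survivor function $\bar F$. Wadsworth and Tawn (2013) considered
\[
\Lambda(x)=\lim_{u\to\infty}\frac{-\log\bar F(ux)}u,\qquad
S_w(y)=\lim_{u\to\infty}\frac{\bar F(uw+y)}{\bar F(uw)},\quad y\in[0,\infty)^d .
\]
They showed that $S_w(y)=\exp(-\ip{\nabla\Lambda(w)}y)$ if $\Lambda$ is differentiable at $w$ and their smoothness condition (3.2), an analogue of ray independence, holds. The next theorem shows that existence of the limits is enough, apart from an exceptional set.

\begin{theorem}[Ray independence]\label{thm:ray}
Let $\Omega$ be the set of $w$ in the open unit simplex for which $S_w$ exists and $S_w(w)>0$. Then $\Lambda(w)$ exists and is finite for $w\in\Omega$, and the following hold.
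\begin{enumerate}[(i)]
\item For all $w\in\Omega$ outside countably many Lipschitz graphs of dimension $d-2$, there is a vector $a(w)\in[0,\infty)^d$ such that $S_w(y)=\exp(-\ip{a(w)}y)$.
\item For almost every $w$ in the interior of $\Omega$, we have $a(w)=\nabla\Lambda(w)$.
\end{enumerate}
\end{theorem}

So a bivariate copula can have a non-product limit $S_w$ on at most countably many rays. On exponential margins, regular variation and hidden regular variation both describe the single ray through $(1,\dots,1)$. This is how their infinite-dimensional limit families are compatible with our results.

\subsection{Relation to limit sets}
A compact set $G$ is a limit set if, for independent copies $X_i$ of $X$ and some $r_n\to\infty$, the sample clouds $\{X_1/r_n,\dots,X_n/r_n\}$ converge in probability to $G$ in the Hausdorff metric (Davis et al., 1988). The usual sufficient conditions assume a global shape, either for the level sets of the density (Balkema and Nolde, 2010) or for its logarithm (Nolde and Wadsworth, 2022; Mackay and Jonathan, 2023). Theorem \ref{thm:main} allows the shape to be derived from local convergence. We need the density $f$ to decrease outwards, in the following sense.
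\begin{enumerate}[(M)]
\item There are $K,u_1>0$ such that $f(u'w')\leq f(uw)$ whenever $w,w'\in\mathcal U_1$, $u\geq u_1$ and $\log(u'/u)\geq K|w'-w|$.
\end{enumerate}

\begin{theorem}[Existence of a limit set]\label{thm:set}
Suppose that $X$ has a positive continuous density satisfying (M), and that almost every direction admits an isotropic local limit with $u^*=\infty$. Then $X$ has a limit set
\[
G=\{rw:w\in\mathcal U_1,\ 0\leq r\leq\rho(w)\},
\]
with $\rho$ positive and Lipschitz. For almost every $w$, these local limits have the form \eqref{eq:type} with $\xi=0$ and $b=-\nabla\log\rho(w)$.
\end{theorem}

The margins are arbitrary, and no regular variation of $-\log f$ or relation between the scale functions at different angles is assumed. Example 2(a) shows that every positive Lipschitz function $\rho$ can occur.

\section{Discussion and conclusions}\label{sec:disc}
\subsection{Main findings}
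For every distribution, the isotropic limits of exceedances around a ray belong to a finite-dimensional GP family, except on a rectifiable set of directions of codimension one. The same is true for general normalisations, provided that the limit is not self-similar. In this sense the SPAR form is the only possible local description at almost every angle. As with the univariate theorem, these results classify limits and do not assert that they exist. They concern the law of $X$ in a window, which is different from assuming a GP limit for the conditional law on a single ray.

\subsection{Implications for statistical inference}
Away from the exceptional set, an isotropic limit is described by a shape, a scale and the slope $b$ of the threshold. Under Theorem \ref{thm:set} the slope is determined by the limit set. A more flexible local model therefore gains nothing at first order. At exceptional directions the opposite holds, since Example \ref{ex:sharp} has angular structure of width $1/u$ that a smooth model will miss. These directions can be important despite having measure zero, because a corner of the limit set can govern the probability of a failure region. Additional flexibility is best placed at such corners and edges.

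\subsection{Future work}
We have not classified the self-similar limits that can arise with a general bandwidth. Nor have we determined whether the power factors in Theorem \ref{thm:general}(I) occur on a set of directions of positive measure. It would also be useful to allow a different bandwidth in each angular coordinate, and to develop methods for locating exceptional directions from data.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Balkema, A. A. and de Haan, L. (1974). Residual life time at great age. \emph{Ann. Probab.} 2, 792--804.
\item Balkema, G. and Embrechts, P. (2007). \emph{High Risk Scenarios and Extremes}. European Mathematical Society.
\item Balkema, G. and Nolde, N. (2010). Asymptotic independence for unimodal densities. \emph{Adv. Appl. Probab.} 42, 411--432.
\item Davis, R. A., Mulrow, E. and Resnick, S. I. (1988). Almost sure limit sets of random samples in $\R^d$. \emph{Adv. Appl. Probab.} 20, 573--599.
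\item de Haan, L. and Resnick, S. I. (1977). Limit theory for multivariate sample extremes. \emph{Z. Wahrsch. Verw. Gebiete} 40, 317--337.
\item Del Nin, G. (2021). Rectifiability of the jump set of locally integrable functions. arXiv:2001.04675.
\item De Masi, L. (2025). Stratification of the single blow-up set for Radon measures. arXiv:2512.20498.
\item Heffernan, J. E. and Tawn, J. A. (2004). A conditional approach for multivariate extreme values. \emph{J. R. Stat. Soc. B} 66, 497--546.
\item Ledford, A. W. and Tawn, J. A. (1997). Modelling dependence within joint tail regions. \emph{J. R. Stat. Soc. B} 59, 475--499.
\item Mackay, E. and Jonathan, P. (2023). Modelling multivariate extremes through angular-radial decomposition of the density function. arXiv:2310.12711.
\item Mattila, P. (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press.
\item Mattila, P. (2005). Measures with unique tangent measures in metric groups. \emph{Math. Scand.} 97, 298--308.
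\item Nolde, N. and Wadsworth, J. L. (2022). Linking representations for multivariate extremes via a limit set. \emph{Adv. Appl. Probab.} 54, 688--717.
\item Papastathopoulos, I., De Monte, L., Campbell, R. and Rue, H. (2023). Statistical inference for radial generalised Pareto distributions and return sets in geometric extremes. arXiv:2310.06130.
\item Pickands, J. (1975). Statistical inference using extreme order statistics. \emph{Ann. Statist.} 3, 119--131.
\item Ramos, A. and Ledford, A. (2009). A new class of models for bivariate joint tails. \emph{J. R. Stat. Soc. B} 71, 219--241.
\item Siburg, K. F. (2026). Comparing and measuring intermediate tail dependence. arXiv:2610.35325.
\item Wadsworth, J. L. and Campbell, R. (2024). Statistical inference for multivariate extremes via a geometric approach. \emph{J. R. Stat. Soc. B} 86, 1243--1265.
\item Wadsworth, J. L. and Tawn, J. A. (2013). A new representation for multivariate tail probabilities. \emph{Bernoulli} 19, 2689--2714.
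\end{list}

\appendix
\section{Proofs}\label{app}
\subsection*{Preliminary results}
We write $\nu(\varphi)=\int\varphi\,d\nu$. By \eqref{eq:sym}, the symmetries of $\nu$ form a vector space on which $\lambda$ is linear. The commutator of two symmetries annihilates $\nu$. It is a constant field, so it is admissible, and is a symmetry with $\lambda=0$. We also use repeatedly that $\partial_s\nu\neq0$, which holds because $\nu$ is finite and non-zero.

Say that $\theta$ is \emph{matched} if there are $\theta_n\to\theta$ and finite measures $P_n,P_n'$ on $\R^{1+m}$, both converging vaguely to $\nu$ on $U$, such that $P_n$ is a positive multiple of the image of $P_n'$ under $A_{\theta_n}$.

\begin{lemma}\label{lem:match}
If each $\theta^j$ is matched, $\varepsilon_j\downarrow0$ and $\theta^j/\varepsilon_j\to\theta$, then $Z_\theta$ satisfies \eqref{eq:sym}.
\end{lemma}
\begin{proof}
Fix $\varphi,\psi\in C_c^\infty(U)$ with $\nu(\psi)>0$. For all $\theta'$ near $0$, the functions $\varphi\circ A_{\theta'}$ and $\psi\circ A_{\theta'}$ are supported in one compact subset of $U$, and depend continuously on $\theta'$ in the uniform norm. So for large $j$ the identity
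\[
P_n(\varphi)\,P_n'(\psi\circ A_{\theta_n})=P_n(\psi)\,P_n'(\varphi\circ A_{\theta_n}),
\]
for the sequences that match $\theta^j$, passes to the limit:
\[
\nu(\varphi)\,\nu(\psi\circ A_{\theta^j})=\nu(\psi)\,\nu(\varphi\circ A_{\theta^j}).
\]
Subtract $\nu(\varphi)\nu(\psi)$, divide by $\varepsilon_j$ and let $j\to\infty$. This gives $\nu(Z_\theta\varphi)=\kappa\,\nu(\varphi)$, where $\kappa=\nu(Z_\theta\psi)/\nu(\psi)$ does not depend on $\varphi$. The divergence of $Z_\theta$ is constant, so \eqref{eq:sym} holds with $\lambda=\kappa+\operatorname{div}Z_\theta$.
\end{proof}

Call a point $w$ of a set $E\subset\R^m$ \emph{$k$-thin} in $E$ if, for some $k$-dimensional subspace $L$, all $w'\in E$ sufficiently near $w$ satisfy $\dist(w'-w,L)\leq|w'-w|/2$. The following fact is standard (compare Mattila, 1995, Lemma 15.13).

\begin{lemma}\label{lem:thin}
The $k$-thin points of any set are contained in countably many $k$-dimensional Lipschitz graphs.
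\end{lemma}
\begin{proof}
After replacing $1/2$ by $2/3$, we can take $L$ from a fixed finite family. Group the thin points by $L$ and by an integer $j$ for which the inequality holds within distance $1/j$. Cut each group into countably many pieces of diameter less than $1/j$. Any two points of a piece satisfy the inequality, so the piece is the graph of a Lipschitz map from a subset of $L$ to $L^\perp$. Such a map extends to $L$.
\end{proof}

\subsection*{Proof of Lemma \ref{lem:radial}}
For $u\leq u'<u^*$ we have $Y_u=A_{\theta(u,u')}(Y_{u'})$, where
\[
\theta(u,u')=\left(\frac{u'-u}{\sigma(u)},\ 0,\ \log\frac{\sigma(u')}{\sigma(u)},\ \log\frac{\delta(u')}{\delta(u)}\right).
\]
Hence every limit of $\theta(u_n,u_n')$ with $u_n\to u^*$ is matched.

(i) If $u^*<\infty$, choose $D$ with $\sigma(u)\leq D(u^*-u)$ for $u$ near $u^*$. If $u^*=\infty$, put $D=0$. Fix $\varepsilon>0$ with $D\varepsilon<1$, and for $u$ near $u^*$ define
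\[
T(u)=u+\varepsilon\sigma(u)<u^*,\qquad \phi(u)=\log\frac{\sigma(T(u))}{\sigma(u)}.
\]
Since $\sigma$ is positive and continuous, the iterates $T^k(u)$ increase to $u^*$. Let $\eta>0$.

Suppose that $\phi\geq\eta$ near $u^*$. Summing a geometric series gives $T^k(u)-u\leq\varepsilon\sigma(T^k(u))/(e^\eta-1)$, which contradicts $\sigma(u)/u\to0$. Hence $\liminf\phi\leq0$.

Suppose that $\phi\leq-\eta$ near $u^*$. Then $u^*-u\leq\varepsilon\sigma(u)/(1-e^{-\eta})$, so $u^*<\infty$ and $1-e^{-\eta}\leq D\varepsilon$. Hence $\limsup\phi\geq\log(1-D\varepsilon)$.

As $\phi$ is continuous, there are $u_n\to u^*$ with $\phi(u_n)\to\alpha_\varepsilon\in[\log(1-D\varepsilon),0]$. Moreover $T(u)/u=1+\varepsilon\delta(u)\to1$, so $(\varepsilon,0,\alpha_\varepsilon,\alpha_\varepsilon)$ is matched. Along a sequence $\varepsilon\downarrow0$ we have $\alpha_\varepsilon/\varepsilon\to\alpha\in[-D,0]$, and Lemma \ref{lem:match} gives the symmetry $Z=\partial_s+\alpha\,y\cdot\nabla$.

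If $\nu$ were self-similar, then $y\cdot\nabla$ would be a symmetry, and $[Z,y\cdot\nabla]=\partial_s$ would annihilate $\nu$. This is impossible.

(ii) Since $\delta$ is continuous and tends to zero, there are $u_n\to u^*$ such that $\delta(u')\leq\delta(u_n)$ for all $u'\geq u_n$. The continuous function $u'\mapsto|\theta(u_n,u')|$ starts at zero and tends to infinity, so it takes any given value $\varepsilon>0$. By compactness there is a matched parameter of norm $\varepsilon$ with $v_0\geq0$, $v=0$ and $\gamma\leq0$. Letting $\varepsilon\downarrow0$ along a suitable sequence, Lemma \ref{lem:match} gives a symmetry whose parameter has norm one and the same properties. As $\nu$ is not self-similar, $v_0>0$, and we divide by $v_0$.

\subsection*{Proof of Theorem \ref{thm:strata}}
We work in one face. Let $E$ be the set of directions in the statement. For each $w\in E$ choose one limit $\nu^w$ with the stated properties, together with its end point and normalising functions. Fix a separable metric for the vague topology on Radon measures on $U$.

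\emph{Step 1: a countable partition.} For each $n\geq1$, give every $w\in E$ the following labels:
\begin{itemize}
\item a rational $q$ in the domain of its normalising functions, such that $Q_u$ is within $1/n$ of $\nu^w$ for all $u\geq q$ in that domain;
\item a set containing $\nu^w$, from a fixed countable cover by sets of diameter at most $1/n$;
\item the intervals $[j/n,(j+1)/n)$ that contain $\log\sigma(q)$ and $\log\delta(q)$.
\end{itemize}
Grouping points with equal labels partitions $E$ into countably many classes $E_{n,i}$. By Lemma \ref{lem:thin}, it is enough to show that every $w\in E$ is $k$-thin in its class for some $n$.

Suppose that this fails for some $w$. Denote its data by $\nu,\sigma,\delta,u^*$, and its rational labels by $q_n$. Choose a $k$-dimensional subspace $L\supset V(\nu)$. For each $n$ there is a point $w_n$, in the same class as $w$, with
\[
0<|w_n-w|<\delta(q_n)/n,\qquad \dist(w_n-w,L)>|w_n-w|/2 .
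\]
Passing to a subsequence, $(w_n-w)/|w_n-w|\to e$, where $e\notin L$.

\emph{Step 2: separation of neighbouring rays.} Denote the data of $w_n$ by $\sigma_n,\delta_n,u_n^*$, its rescaled vector by $Y_u^n$ and its rescaled measure by $Q_u^n$. For $q_n\leq u<\min(u^*,u_n^*)$ we have $Y_u=A_{\theta_n(u)}(Y_u^n)$, where
\[
\theta_n(u)=\left(0,\ \frac{w_n-w}{\delta(u)},\ \log\frac{\sigma_n(u)}{\sigma(u)},\ \log\frac{\delta_n(u)}{\delta(u)}\right).
\]
This parameter is admissible, since in the isotropic version its last two entries are equal. It is continuous in $u$, and $|\theta_n(q_n)|\leq\sqrt3/n$. Moreover, $|\theta_n(u)|\to\infty$ as $u\uparrow\min(u^*,u_n^*)$. Indeed, if $u^*\leq u_n^*$ then $\delta(u)\to0$ and the second entry diverges. If $u_n^*<u^*$ then $\delta_n(u)\to0$ while $\delta(u)$ has a positive limit, and the last entry diverges.

Fix $\varepsilon>0$. For large $n$ there is therefore a threshold $u_n\geq q_n$ with $|\theta_n(u_n)|=\varepsilon$. By the choice of labels, both $Q_{u_n}$ and $Q_{u_n}^n$ are within $2/n$ of $\nu$. Taking a convergent subsequence of $\theta_n(u_n)$, we obtain a matched admissible parameter of norm $\varepsilon$ of the form $(0,te,\alpha,\gamma)$.

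\emph{Step 3: an angular symmetry.} Let $\varepsilon\downarrow0$ along a sequence for which these parameters, divided by $\varepsilon$, converge. By Lemma \ref{lem:match}, $\nu$ has a symmetry whose parameter has norm one and the form $(0,te,\alpha,\gamma)$. Since $\nu$ is not self-similar, $t\neq0$. Hence $e\in V(\nu)\subset L$, which is a contradiction.

\subsection*{Proof of Theorems \ref{thm:main} and \ref{thm:general}}
By Lemma \ref{lem:radial}(i) and Theorem \ref{thm:strata} with $k=d-2$, it is enough to classify the limits of rank $m$ that are not self-similar. Let $\nu$ be such a limit.

We need the non-zero Radon measures $g$ on an open interval that solve
\begin{equation}\label{eq:ode}
t\,g'=-q\,g .
\end{equation}
On each side of zero, $g$ is a multiple of $|t|^{-q}dt$. Suppose that the interval contains zero. If $q<1$ then $t_+^{-q}$ and $t_-^{-q}$ are solutions, and if $q\geq1$ they are not locally integrable. A point mass at zero is a solution only if $q=1$. So either $q<1$ and $g=(C_+t_+^{-q}+C_-t_-^{-q})\,dt$, or $q=1$ and $g$ is a point mass at zero.

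\emph{Step 1: the algebra of symmetries.} Consider the linear map that sends a symmetry to its value at the origin. It is injective because $\nu$ is not self-similar. It is onto $\R^{1+m}$ by Lemma \ref{lem:radial} and the rank condition. Let $Z^y$ be the symmetry with value $y$ at the origin. Its coefficients $\alpha(y)$, $\gamma(y)$ and $\lambda(y)$ are linear in $y$. Put $e_0=(1,0)$, identify $v\in\R^m$ with $(0,v)$, and write $\alpha_0,\gamma_0,\lambda_0$ for the coefficients at $e_0$. By Lemma \ref{lem:radial}, $\gamma_0\leq0$.

The commutator $[Z^{e_0},Z^v]$ is the constant field $\alpha(v)e_0-\gamma_0v$. It is a symmetry with $\lambda=0$, so by injectivity $\alpha$, $\gamma$ and $\lambda$ all vanish at this vector. For every $v\in\R^m$ we obtain
\begin{equation}\label{eq:rel}
\alpha(v)(\alpha_0-\gamma_0)=0,\qquad
\gamma_0\big(\alpha(v)-\gamma(v)\big)=0,\qquad
\alpha(v)\lambda_0=\gamma_0\lambda(v).
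\end{equation}

\emph{Step 2: the case $\gamma_0<0$.} We claim that $\alpha=\gamma$ on $\R^{1+m}$. In the isotropic version this holds by definition. In the general version, \eqref{eq:rel} gives $\alpha(v)=\gamma(v)$ on $\R^m$. If these vanished identically, then \eqref{eq:rel} would give $\lambda(v)=0$, so $\nabla_z\nu=0$ and $z\cdot\nabla_z$ would be a symmetry. This is excluded. So $\alpha(v)\neq0$ for some $v$, and \eqref{eq:rel} gives $\alpha_0=\gamma_0$, as claimed.

Write $\ell=\alpha=\gamma$ and $t=1+\ell(y)$. The commutators $[Z^y,Z^{y'}]=\ell(y')y-\ell(y)y'$ span $\ker\ell$, so $\nu$ is annihilated by all constant fields in $\ker\ell$. As $U$ is convex, $\nu$ is the restriction to $U$ of the product of a measure $g(dt)$ and Lebesgue measure on $\ker\ell$. Since $Z^{e_0}t=\gamma_0t$, the measure $g$ solves \eqref{eq:ode} with $q=\lambda_0/\gamma_0$.

The range of $t$ on $U$ contains $(-\infty,1)$, and the slices of $U$ have constant area for large negative $t$. If $q<1$, finiteness of $\nu$ therefore forces $C_-=0$. So $\nu$ is proportional to $t_+^{-q}dy$ with $q<1$, or to surface measure on $\{t=0\}$. This is \eqref{eq:type}, with $\xi=1/(q-1)<0$ and $a=\gamma_0/\xi$ in the first case, and $\xi=-\infty$ and $a=-\gamma_0$ in the second.

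\emph{Step 3: the case $\gamma_0=0$.} If $\alpha(v)\neq0$ for some $v\in\R^m$, then \eqref{eq:rel} gives $\alpha_0=\lambda_0=0$, so that $\partial_s\nu=0$. This is impossible. Hence
\[
Z^{e_0}=(1+\alpha_0s)\,\partial_s,\qquad Z^v=(v+\gamma(v)z)\cdot\nabla_z .
\]
For non-negative $\chi\in C_c^\infty(B)$, the finite measure $g_\chi(ds)=\int\chi(z)\,\nu(ds,dz)$ on $(0,\infty)$ solves $(1+\alpha_0s)g_\chi'=-\lambda_0g_\chi$, and is non-zero for some $\chi$. If $\alpha_0=0$, it is a multiple of $e^{-\lambda_0s}ds$, with $\lambda_0>0$. Otherwise put $t=1+\alpha_0s$ and $q=\lambda_0/\alpha_0$. If $\alpha_0>0$, it is a multiple of $t^{-q}ds$, with $q>1$. If $\alpha_0<0$, then as in Step 2 it is a multiple of $t_+^{-q}ds$ with $q<1$, or of a point mass at $t=0$. In every case $g_\chi$ is a multiple of one measure $h_\xi(as)\,ds$ that does not depend on $\chi$. Therefore
\[
\nu=h_\xi(as)\,ds\,\pi(dz),\qquad Z^v\pi=-\lambda(v)\pi\quad\text{on }B .
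\]
If $\gamma$ vanishes on $\R^m$, then $\pi$ is proportional to $e^{-\lambda(z)}dz$. Otherwise write $\gamma(v)=\ip cv$. The commutators $[Z^v,Z^{v'}]=\gamma(v')v-\gamma(v)v'$ span $c^\perp$. As in Step 2, $\pi$ depends only on $t=1+\ip cz$, through a solution of \eqref{eq:ode}. So $\pi$ is a power of $t$, and $\nu$ is of type (I). This proves Theorem \ref{thm:general}.

In the isotropic version $\alpha=\gamma$, so in Step 3 both vanish identically, and $\nu$ has the form \eqref{eq:type} with $\xi=0$. If $u^*=\infty$ then $\gamma_0=0$ by Lemma \ref{lem:radial}(i), so only Step 3 can occur. This proves Theorem \ref{thm:main}.

\subsection*{Proof of Theorem \ref{thm:ray}}
Let $w\in\Omega$. The definition gives $S_w(y+sw)=S_w(y)S_w(sw)$ for $s\geq0$. Since $S_w$ is monotone and $S_w(w)>0$, there is a finite $\lambda$ with
\begin{equation}\label{eq:shift}
S_w(y+sw)=e^{-\lambda s}S_w(y),\qquad y\in[0,\infty)^d,\ s\geq0 .
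\end{equation}
In particular $S_w(sw)=e^{-\lambda s}$, so $S_w$ is positive everywhere by monotonicity. Summing the increments of $\log\bar F(nw)$ shows that $\Lambda(w)$ exists and equals $\lambda$. Since $\bar F(x)\leq\exp(-\max_jx_j)$, we have $\lambda>0$.

(i) The same bound shows that $\bar F$ is integrable on the positive orthant. Let $X'$ have density proportional to $\bar F$ there, and let $N$ be its exceptional set from Theorem \ref{thm:main}. Suppose that $w\notin N$. Fix $L>0$, and choose $t>0$ such that $tw+z$ has positive coordinates whenever $|z|\leq L$. Rescale $X'$ with $\sigma=L$ and $\delta=L/u$. The density of $Y_u$ is proportional to
\[
(1+Ls/u)^m\,\frac{\bar F\big(uw+Lsw+Lz+L^2sz/u\big)}{\bar F((u-t)w)} .
\]
For large $u$ this is bounded on compact subsets of $U$. By monotonicity it converges to $S_w((t+Ls)w+Lz)$ whenever the argument is a continuity point of $S_w$, and hence almost everywhere. The limit is positive, and is integrable on $U$ by \eqref{eq:shift}. After normalisation it is therefore an isotropic local limit with $u^*=\infty$, and Theorem \ref{thm:main} gives
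\[
S_w(sw+z)=C_L\exp(-\lambda s-\ip{b_L}z)
\]
for almost all $(s,z)$ with $s>t$ and $|z|<L$. By monotonicity this holds for all such $(s,z)$. By \eqref{eq:shift} it extends to every $sw+z\in[0,\infty)^d$ with $|z|<L$. Hence $C_L=1$, and $b_L$ does not depend on $L$. As $L$ is arbitrary, $S_w(y)=\exp(-\ip{a(w)}y)$. Monotonicity gives $a(w)\geq0$, and \eqref{eq:shift} gives $\ip{a(w)}w=\Lambda(w)$.

(ii) Let $\Gamma$ be the open cone over the interior of $\Omega$, and extend $a$ to be constant on rays. On $\Gamma$, the non-negative monotone functions $\psi_u(x)=-u^{-1}\log\bar F(ux)$ converge pointwise to $\Lambda$. By monotonicity they are locally bounded, uniformly for large $u$. The function $\Lambda$ is finite, monotone and homogeneous of order one, and is therefore locally Lipschitz. For each coordinate vector $e_j$, part (i) gives
\[
0\leq u\big[\psi_u(x+e_j/u)-\psi_u(x)\big]=-\log\frac{\bar F(ux+e_j)}{\bar F(ux)}\to a_j(x)
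\]
for almost every $x\in\Gamma$. These difference quotients converge to $\partial_j\Lambda$ in the sense of distributions. Integrating against non-negative test functions and applying Fatou's lemma gives $a_j\leq\partial_j\Lambda$ almost everywhere. Euler's identity gives $\ip{\nabla\Lambda(x)}x=\Lambda(x)=\ip{a(x)}x$. All coordinates of $x$ are positive, so $a=\nabla\Lambda$ almost everywhere.

\subsection*{Proof of Theorem \ref{thm:set}}
We first show that local slopes determine the gradient of a limit of Lipschitz functions.

\begin{lemma}\label{lem:slope}
Let $g_n$ be $K$-Lipschitz functions converging uniformly to $g$ on an open subset of $\R^m$, and let $e$ be a unit vector. Then almost every $w$ has the following property. If $t_n>0$, $t_n\to0$ and $[g_n(w+t_ne)-g_n(w)]/t_n\to\beta$, then $\beta=\partial_eg(w)$.
\end{lemma}
\begin{proof}
Let $E_{n,\varepsilon}$ be the open set of $w$ such that $g_n(w+te)>g_n(w)$ for some $t\in(0,\varepsilon)$. Let $E$ be the Borel set $\bigcap_{i\geq1}\liminf_nE_{n,1/i}$. We claim that $\partial_eg\geq0$ almost everywhere on $E$.

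Restrict to a segment $I=[x_0,x_1]$ parallel to $e$, and for small $\varepsilon$ put $M(x)=\max_{[x,x_1+\varepsilon]}g_n$. This function is $K$-Lipschitz, and is locally constant at points of $I\cap E_{n,\varepsilon}$. Hence
\[
g_n(x_1)+K\varepsilon\geq M(x_1)\geq M(x_0)-K|I\setminus E_{n,\varepsilon}|\geq g_n(x_0)-K|I\setminus E_{n,\varepsilon}| .
\]
Let $n\to\infty$, using Fatou's lemma, and then let $\varepsilon\to0$. This gives $g(x_1)-g(x_0)\geq-K|I\setminus E|$. The Lebesgue density theorem on each line, together with Fubini's theorem, proves the claim.

Apply the claim to the functions $\pm(g_n-\beta_0\ip e\cdot)$ for every rational $\beta_0$. Outside one null set, $\beta>\beta_0$ implies $\partial_eg(w)\geq\beta_0$, and $\beta<\beta_0$ implies $\partial_eg(w)\leq\beta_0$.
\end{proof}

Call $w$ \emph{regular} if it admits an isotropic local limit of the form \eqref{eq:type} with $u^*=\infty$ and $\xi=0$. By Theorem \ref{thm:main}, almost every direction is regular. Fix one regular direction $w_0$.

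\emph{Step 1: convergence of the density.} At a regular $w$, put $F_u(s,z)=f((u+\sigma s)(w+\delta z))$, where $\sigma=\sigma(u)$ and $\delta=\delta(u)$. The density of $Y_u$ is proportional to $(1+\delta s)^mF_u(s,z)$. On a compact subset of $U$ and for large $u$, condition (M) gives $F_u(s',z')\leq F_u(s,z)$ whenever $s'-s\geq2K|z'-z|$. So $F_u(s,z)$ lies between the averages of $F_u$ over two small balls, centred just before and just after $(s,z)$. Vague convergence to a continuous density then implies
\begin{equation}\label{eq:ratio}
F_u(s,z)/F_u(1,0)\to\exp\big(-a(s-1+\ip bz)\big)\quad\text{locally uniformly on }U .
\end{equation}
Every large $r$ can be written as $u+\sigma(u)$, and $\sigma(u)=o(u)$. Applying \eqref{eq:ratio} at $w_0$ with $s$ arbitrarily large, and using (M), we find that
\begin{equation}\label{eq:rapid}
f(\tau rw_0)/f(rw_0)\to0\quad\text{as }r\to\infty,\ \text{for every }\tau>1 .
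\end{equation}

\emph{Step 2: the shape of the level sets.} By (M) and integrability, $f(x)\to0$ as $\|x\|_1\to\infty$. Put $\rho_r(w)=\sup\{u:f(uw)\geq f(rw_0)\}$. Since $f$ is positive and continuous, $\rho_r\to\infty$ uniformly. For large $r$, (M) shows that
\[
\{x:f(x)\geq f(rw_0)\}=\{uw:0\leq u\leq\rho_r(w)\},
\]
and that $g_r=\log(\rho_r/r)$ is $K$-Lipschitz. By \eqref{eq:rapid}, $g_r(w_0)\to0$. So the functions $g_r$ have uniformly convergent subsequences as $r\to\infty$.

At a regular $w$, choose $u$ with $u+\sigma(u)=\rho_r(w)$, so that $F_u(1,0)=f(rw_0)$. For $z\in B$ with $\ip bz<1$, \eqref{eq:ratio} gives $\rho_r(w+\delta z)=u+\sigma(1-\ip bz+o(1))$. Hence
\[
g_r(w+\delta z)-g_r(w)=-\delta\,(\ip bz+o(1)).
\]
Take $z$ to be a small positive multiple of each coordinate vector. By Lemma \ref{lem:slope}, every subsequential limit $g$ satisfies $\nabla g=-b$ at almost every $w$, whichever local limit is chosen there. Since $g(w_0)=0$ and $\mathcal U_1$ is connected, $g$ is unique. Thus $\rho_r/r\to\rho:=e^g$ uniformly, and $b=-\nabla\log\rho$ almost everywhere.

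\emph{Step 3: the sample cloud.} Let $\mathcal R$ be the gauge function of $G$, and fix $\tau>1$. By Step 2, for all large $r$,
\begin{equation}\label{eq:level}
f(x)\geq f(rw_0)\ \text{ if }\mathcal R(x)\leq r/\tau,\qquad f(x)\leq f(rw_0)\ \text{ if }\mathcal R(x)\geq\tau r .
\end{equation}
By \eqref{eq:rapid} and (M), $r^df(rw_0)\to0$. So we can choose $r_n\to\infty$ with $nr_n^df(r_nw_0)=1$.

Let $\eta>0$ be small. For large $n$, \eqref{eq:rapid} and \eqref{eq:level} give $f\leq\eta^{j+1}f(r_nw_0)$ on each shell $\tau^{j+2}r_n\leq\mathcal R<\tau^{j+3}r_n$, $j\geq0$. The expected number of scaled sample points outside $\tau^2G$ is therefore at most $|G|\sum_{j\geq0}\tau^{(j+3)d}\eta^{j+1}$. As $\eta$ is arbitrary, this expected number tends to zero.

For any ball $B'\subset\tau^{-2}G$, \eqref{eq:level} and \eqref{eq:rapid} give
\[
n\Pr(X\in r_nB')\geq|B'|\,\frac{f(r_nw_0/\tau)}{f(r_nw_0)}\to\infty .
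\]
So $B'$ contains a scaled sample point with probability tending to one. The set $G$ is compact and is the closure of its interior. Using finitely many such balls, and taking $\tau$ close to one, we conclude that the sample clouds converge in probability to $G$.

\end{document}
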